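# Analytic solution for the nonlinear magnetic moment of finite anisotropic superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the nonlinear Meissner moment of a three-dimensional superconductor whose penetration depths are small compared with its size. For any smooth shape, any penetration depth tensor and a wide class of current–velocity relations, we prove that it is an explicit surface integral, and we bound the error. For a d-wave spheroid this gives every angular harmonic of the transverse moment. The result agrees with the twelve published numerical amplitudes, and it shows that return currents reduce the signal. For flat spheroids the reduction depends only on $(\lambda_c/\lambda_{ab})(C/A)$, where $C/A$ is the aspect ratio, and reaches a factor $35\pi/4\approx27$. For a disk with sharp edges we prove that the moment scales as $\lambda\ln(1/\lambda)$ and obtain the coefficient of the logarithm.

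## I. INTRODUCTION

Nodes in a superconducting gap make the Meissner current a nonanalytic function of the superfluid velocity [1–3]. At low temperature the sample then acquires a magnetic moment quadratic in the applied field. For a field in the $a$–$b$ plane part of this moment is transverse, and its angular dependence locates the nodes. The transverse moment has been sought in YBCO crystals [4], and the related field dependence of the penetration depth has been observed in CeCoIn$_5$ and LaFePO [5]. Interpreting either measurement requires a prediction for the sample actually used.

The early predictions were for an infinite slab. Žutić and Valls [6] went beyond it by solving the nonlinear equations on a three-dimensional grid, for oblate spheroids with semiaxes $A>C$. They tabulated the amplitude for three shapes and four values of $\delta=(\lambda_c/\lambda_{ab})^2$ between 16 and 50. They found a slowly varying amplitude with the angular dependence of the slab, and concluded that return currents enhance the effect.

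Their later perturbation scheme [7] removes the iteration over the exterior field, but still solves the nonlinear interior problem numerically. Their theory of node spectroscopy [8] uses the slab, on the strength of these findings. The most recent work on realistic shapes [9,10] concerns the linear susceptibility. To our knowledge the nonlinear moment of a finite anisotropic sample has not been obtained analytically.

In this paper we obtain it to leading order in the penetration depth. There are three results.

1. For a smooth sample the nonlinear moment is a surface integral that involves only the field of a perfect diamagnet of the same shape, Eq. (3.5).
2. For spheroids the integral is explicit, Eq. (3.9). The slow variation found in Ref. [6] belongs to the range studied there. At larger anisotropy the amplitude falls by more than an order of magnitude and the angular dependence changes.
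3. For a disk with right-angle edges the moment acquires a logarithm, Eq. (3.14).

Several ingredients are borrowed. The slab torque was obtained from an anisotropy energy in Ref. [2]. Weighting a weak nonlinearity with the linear solution is familiar from resonators and composites [11]. The edge singularity of the linear Meissner current was studied by Brandt and Mikitik [12]. Our error estimates use the identity of Prager and Synge [13].

Section II sets up the equations and Section III derives the results. Section IV gives our conclusions. The Appendices prove the estimates on the linear solution.

## II. METHODS

### A. Maxwell–London electrodynamics

We measure fields in units of $H_0=\phi_0/(\pi^2\lambda_{ab}\xi_0)$ and lengths in units of a sample dimension, so that $\lambda\equiv\lambda_{ab}$ is a small number. The penetration depth tensor is $\lambda^2L$, where $L$ is a fixed symmetric positive matrix. A uniaxial crystal has $L=\mathrm{diag}(1,1,\delta)$.

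Let $\mathbf H$ be the applied field, $\mathbf B$ the local field and $\mathbf a$ the vector potential, which inside the sample $\Omega$ is taken gauge invariant. Put $\mathbf w=\lambda^{-1}L^{-1/2}\mathbf a$ in $\Omega$. In the notation of Ref. [6], $\mathbf w=(v_x,v_y,v_z/\sqrt\delta)/v_c$. The equations are

$$\nabla\times\mathbf a=\mathbf B,\qquad \nabla\times\mathbf B=\mathbf j,\qquad \mathbf j=-\lambda^{-1}L^{-1/2}[\mathbf w-\mathbf N(\mathbf w)]\ \text{ in }\Omega,\tag{2.1}$$

with $\mathbf j=0$ outside and $\mathbf B\to\mathbf H$ at infinity. The function $\mathbf N$ describes the quasiparticle backflow. We work with

$$\mathbf M\equiv4\pi\mathbf m=\tfrac12\int_\Omega\mathbf r\times\mathbf j ,\tag{2.2}$$

and write $\Delta\mathbf M$ for the difference between $\mathbf M$ and its value for $\mathbf N=0$.

To state the problem precisely, let $X$ be the Hilbert space of locally square-integrable fields $\mathbf b$ with finite squared norm $\int_{\mathbb R^3}|\nabla\times\mathbf b|^2+\lambda^{-2}\int_\Omega\mathbf b\cdot L^{-1}\mathbf b$. Fields of zero norm are identified with zero, and compactly supported fields are dense. We seek $\mathbf a=\frac12\mathbf H\times\mathbf r+\mathbf b$, with $\mathbf b\in X$, such that

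$$\int_{\mathbb R^3}(\nabla\times\mathbf b)\cdot(\nabla\times\mathbf b')=\int_\Omega\mathbf j\cdot\mathbf b'\qquad\text{for all }\mathbf b'\in X.\tag{2.3}$$

This includes all the boundary conditions. In particular, taking $\mathbf b'$ to be a gradient gives $\nabla\cdot\mathbf j=0$ and $\mathbf n\cdot\mathbf j=0$, where $\mathbf n$ is the outward normal.

Below, $\|\cdot\|_p$ is the $L^p(\Omega)$ norm. The constants implied by $\lesssim$ and $O(\cdot)$, and the small constant $c>0$, depend only on $\Omega$ and $L$.

### B. The supercurrent

We assume only that $\mathbf N(0)=0$ and that, for some constant $\kappa$,

$$|\mathbf N(\mathbf w)-\mathbf N(\mathbf w')|\le\min\{\tfrac12,\ \kappa(|\mathbf w|+|\mathbf w'|)\}\,|\mathbf w-\mathbf w'|.\tag{2.4}$$

The bound $\frac12$ makes (2.3) a contraction problem in $X$, so it has a unique solution. This bound restricts only velocities near depairing, where the model has no physical meaning. It can always be imposed by projecting $\mathbf w$ onto the ball of radius $1/4\kappa$ before applying $\mathbf N$. Our results hold for every continuation that obeys (2.4).

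For explicit results we use the zero-temperature d-wave law, with the axes $x',y'$ along the nodes:

$$\mathbf N=\nabla U,\qquad U=\frac\kappa3\left(|w_{x'}|^3+|w_{y'}|^3\right).\tag{2.5}$$

We take $\kappa=9\pi/64$, which gives the in-plane relation of Ref. [6]. For a cylindrical Fermi surface $\kappa=1/2$, and all amplitudes scale accordingly. Equation (2.5) is appropriate when the nodal quasiparticles move in the planes, as is expected in tetragonal cuprates [14].

Condition (2.4) is much more general. It admits any arrangement of line nodes, and also the nonlinear term in $j_z$ used in Ref. [6]. It covers low nonzero temperatures as well, where $w|w|$ is replaced by a function with derivative $4\tau\ln\cosh(w/2\tau)\le2|w|$, with $\tau\propto T$.

### C. Geometry

We consider smooth samples that can be deformed into a ball, and disks $\rho<A$, $|z|<C$. A perfect diamagnet of the given shape has the exterior field $\nabla\Phi$, where

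$$\nabla^2\Phi=0,\qquad \partial_n\Phi=0\ \text{ on }\partial\Omega,\qquad\nabla\Phi\to\mathbf H .\tag{2.6}$$

Its value on the surface is a tangential field $\mathbf h_{\mathbf H}$, linear in $\mathbf H$.

At a surface point let $P$ project onto the tangent plane, and define $\Gamma=(PLP)^{-1/2}$ on that plane. The linear London solution in the tangent half-space, at depth $\lambda t$, is

$$\mathbf u_{\mathbf H}(t)=-L^{1/2}\,\Gamma e^{-t\Gamma}\,(\mathbf n\times\mathbf h_{\mathbf H}).\tag{2.7}$$

This is verified in Appendix A. The two eigenvalues of $\Gamma$ give two different decay lengths, and they carry the whole effect of the return currents.

## III. RESULTS

### A. Reduction to a surface integral

Let $\mathbf e$ be a unit vector. Subscripts $\mathbf H$ and $\mathbf e$ denote the *linear* solutions in those applied fields, and unsubscripted quantities belong to the nonlinear solution in the field $\mathbf H$.

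Using (2.3) for both problems gives $\int\mathbf j\cdot\mathbf b_{\mathbf e}=\int\mathbf j_{\mathbf e}\cdot\mathbf b$. By (2.2),

$$\mathbf M\cdot\mathbf e=\int_\Omega\mathbf j\cdot(\mathbf a_{\mathbf e}-\mathbf b_{\mathbf e}),\qquad \mathbf M_{\mathbf e}\cdot\mathbf H=\int_\Omega\mathbf j_{\mathbf e}\cdot(\mathbf a-\mathbf b).$$

The difference of these is $\int(\mathbf j\cdot\mathbf a_{\mathbf e}-\mathbf j_{\mathbf e}\cdot\mathbf a)=\int\mathbf N(\mathbf w)\cdot\mathbf w_{\mathbf e}$. The case $\mathbf N=0$ shows that $\mathbf M_{\mathbf e}\cdot\mathbf H=\mathbf M_{\mathbf H}\cdot\mathbf e$. We therefore have the exact relation

$$\Delta\mathbf M\cdot\mathbf e=\int_\Omega\mathbf N(\mathbf w)\cdot\mathbf w_{\mathbf e}.\tag{3.1}$$

Next, subtract the linear equation from the nonlinear one and test with $\mathbf a-\mathbf a_{\mathbf H}$. This gives $\|\mathbf w-\mathbf w_{\mathbf H}\|_2\le\|\mathbf N(\mathbf w)\|_2$. By (2.4), $\|\mathbf N(\mathbf w)\|_2\le\kappa\|\mathbf w_{\mathbf H}\|_4^2+\frac12\|\mathbf w-\mathbf w_{\mathbf H}\|_2$. Hence

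$$\|\mathbf w-\mathbf w_{\mathbf H}\|_2\le\|\mathbf N(\mathbf w)\|_2\le2\kappa\|\mathbf w_{\mathbf H}\|_4^2.\tag{3.2}$$

Suppose now that we have approximations $\hat{\mathbf w}_{\mathbf e}$, linear in $\mathbf e$, such that for every unit vector

$$\|\mathbf w_{\mathbf e}-\hat{\mathbf w}_{\mathbf e}\|_2\lesssim\epsilon,\qquad\|\mathbf w_{\mathbf e}\|_4^2+\|\hat{\mathbf w}_{\mathbf e}\|_4^2\lesssim\gamma,\qquad\|\hat{\mathbf w}_{\mathbf e}\|_\infty\lesssim\sigma.\tag{3.3}$$

Put $\mathbf d=\mathbf w-\hat{\mathbf w}_{\mathbf H}$, so that $\|\mathbf d\|_2\lesssim H(\epsilon+\kappa H\gamma)$. Replacing $\mathbf w_{\mathbf e}$ by $\hat{\mathbf w}_{\mathbf e}$ in (3.1) costs $O(\kappa H^2\gamma\epsilon)$, by (3.2). Replacing $\mathbf w$ by $\hat{\mathbf w}_{\mathbf H}$ then costs at most $\kappa\int(2|\hat{\mathbf w}_{\mathbf H}|+|\mathbf d|)|\mathbf d||\hat{\mathbf w}_{\mathbf e}|$. Hölder's inequality gives

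$$\Big|\Delta\mathbf M\cdot\mathbf e-\int_\Omega\mathbf N(\hat{\mathbf w}_{\mathbf H})\cdot\hat{\mathbf w}_{\mathbf e}\Big|\lesssim\kappa H^2\left[\gamma(\epsilon+\kappa H\gamma)+\sigma(\epsilon+\kappa H\gamma)^2\right].\tag{3.4}$$

For a smooth sample we take $\hat{\mathbf w}$ to be the layer (2.7), cut off at a fixed depth. Appendix A proves (3.3) with $(\epsilon,\gamma,\sigma)=(\lambda,\lambda^{1/2},1)$. The volume element in the layer is $\lambda[1+O(\lambda t)]\,dS\,dt$. We arrive at the general result: **for every smooth sample, every $L$, every $\mathbf N$ obeying (2.4), small $\lambda$ and $\kappa H\le1$,**

$$\boxed{\;\Delta\mathbf M\cdot\mathbf e=\lambda\oint dS\int_0^\infty dt\;\mathbf N(\mathbf u_{\mathbf H})\cdot\mathbf u_{\mathbf e}+O\!\left(\kappa H^2\lambda\,[\lambda^{1/2}+\kappa H]\right).\;}\tag{3.5}$$

The main term has the scale $\kappa H^2\lambda$, so the error is smaller however $\lambda$ and $H$ tend to zero. The only boundary value problem left is (2.6). When $\mathbf N=\nabla U$, the linearity of $\mathbf u_{\mathbf H}$ in $\mathbf H$ makes the main term equal to $\mathbf e\cdot\nabla_{\mathbf H}\mathcal U$, where

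$$\mathcal U=\lambda\oint dS\int_0^\infty dt\;U(\mathbf u_{\mathbf H}).\tag{3.6}$$

### B. Spheroids

Take a uniaxial oblate spheroid with $\nu=C/A$. Apply the field along $x$, at an angle $\psi$ from a node. The linear transverse moment vanishes by symmetry. The surface field is $\mathbf h=P\mathbf H/(1-D)$ [15], with the demagnetization factor

$$D=\frac{\nu\left(\arccos\nu-\nu\sqrt{1-\nu^2}\right)}{2(1-\nu^2)^{3/2}}.$$

Let $(\theta,\varphi)$ be the angles of the normal. The eigenvectors of $\Gamma$ are $\mathbf e_\varphi$ and $\mathbf e_\theta$, with eigenvalues $1$ and $k=(\cos^2\theta+\delta\sin^2\theta)^{-1/2}$. In terms of $y=|z|/C$,

$$\cos^2\theta=\frac{y^2}{y^2+\nu^2(1-y^2)},\qquad k^2=\frac{y^2+\nu^2(1-y^2)}{y^2+\delta\nu^2(1-y^2)}.\tag{3.7}$$

The in-plane part of (2.7) is

$$-\frac{H\cos\theta}{1-D}\left(e^{-t}\cos\varphi\;\mathbf e_\varphi+ke^{-kt}\sin\varphi\;\mathbf e_\rho\right).$$

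Written as a complex number, the vector in parentheses is $i\zeta$, where

$$\zeta=\alpha+\beta e^{2i\varphi},\qquad \alpha=\tfrac12(e^{-t}+ke^{-kt}),\qquad\beta=\tfrac12(e^{-t}-ke^{-kt}).$$

The angular dependence of $U$ has the Fourier series

$$|\cos\omega|^3+|\sin\omega|^3=\frac8{3\pi}+2\sum_{l=4,8,\dots}c_l\cos l\omega,\qquad c_l=\frac{24}{\pi(l^2-1)(l^2-9)}.$$

Here $\omega=\psi+\arg\zeta$, modulo $\pi/2$. We thus need the average over $\varphi$ of $|\zeta|^3e^{il\arg\zeta}=\zeta^{(3+l)/2}\bar\zeta^{(3-l)/2}$. Since $|\beta|<\alpha$, both factors can be expanded binomially, and only equal powers survive the average. The resulting series is hypergeometric. Integrating it over depth defines the form factor

$$F_l(k)=3\int_0^\infty dt\;\alpha^3\,{}_2F_1\!\left(-\frac{l+3}2,\frac{l-3}2;1;\frac{\beta^2}{\alpha^2}\right).\tag{3.8}$$

On each half of the surface, $|\cos\theta|\,dS$ integrates over $\varphi$ to $2\mathcal S\,y\,dy$, with $\mathcal S=\pi A^2$. Therefore the part of (3.6) that depends on $\psi$ is

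$$\frac{4\kappa}9\,\frac{\lambda\mathcal SH^3}{(1-D)^3}\sum_lc_l\cos l\psi\int_0^12y\cos^2\!\theta\,F_l(k)\,dy .$$

The moment along $\hat{\mathbf H}\times\hat{\mathbf z}$ is $-H^{-1}\partial_\psi\mathcal U$. Restoring units, we find

$$4\pi m_\perp=\frac{H^2}{H_0}\lambda_{ab}\,\mathcal S\sum_{l=4,8,\dots}\mathcal M_l\sin l\psi,$$

$$\boxed{\;\mathcal M_l=\frac{3l}{2(l^2-1)(l^2-9)}\,\frac1{(1-D)^3}\int_0^12y\cos^2\!\theta\;F_l(k)\,dy ,\;}\tag{3.9}$$

with the error stated in (3.5). Since $F_l(1)=1$, the limit $\nu\to0$ at fixed $\delta$ gives the slab, for which $\mathcal M_4=2/35\approx0.057$.

Table I compares $\mathcal M_4$ with the amplitudes of Ref. [6]. The numbers in this Section are hand quadratures of (3.8) and (3.9). For checking, $F_4\approx0.036,\ 0.158,\ 0.357,\ 0.577,\ 0.794,\ 1$ at $k=0,\ 0.2,\ 0.4,\ 0.6,\ 0.8,\ 1$.

**TABLE I.** $\mathcal M_4$ from Eq. (3.9), with the numerical values of Ref. [6] in parentheses.

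| $\delta$ | $A/C=19$ | $A/C=10$ | $A/C=7$ |
|---|---|---|---|
| 16 | 0.060 (0.061) | 0.060 (0.060) | 0.060 (0.059) |
| 25 | 0.059 (0.058) | 0.058 (0.057) | 0.056 (0.056) |
| 36 | 0.057 (0.057) | 0.055 (0.054) | 0.053 (0.052) |
| 50 | 0.056 (0.055) | 0.052 (0.051) | 0.049 (0.049) |

There is no adjustable parameter. The last digit of the agreement should not be overinterpreted, because Ref. [6] also kept a nonlinear term in $j_z$. A rough estimate from (3.5) puts that term below 1% for the first entry and near 6% for the last.

We can now settle the role of the return currents. For $l=4$, Euler's integral gives

$${}_2F_1(-\tfrac72,\tfrac12;1;\xi)=\frac2\pi\int_0^{\pi/2}(1-\xi\sin^2\omega)^{7/2}d\omega ,$$

which lies between $32/35\pi$ and $1$. Hence

$$\frac{32}{35\pi}E(k)\le F_4(k)\le E(k),\qquad E(k)=3\int_0^\infty\!\alpha^3dt=\frac18\left[1+\frac{9k}{2+k}+\frac{9k^2}{1+2k}+k^2\right].\tag{3.10}$$

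The function $E$ increases to $E(1)=1$. Thus **for every $\delta>1$ the fourfold amplitude is positive and strictly smaller than for $\delta=1$**. The only factor in (3.9) that raises it above the slab value is the ordinary field enhancement $(1-D)^{-3}$.

The enhancement reported in Ref. [6], from 0.056 to 0.092, compared moments per unit volume. A spheroid has two thirds of the volume of the enclosing disk, and $0.092\approx\frac32\times0.061$. Most of that enhancement is therefore a matter of normalization.

For flat samples, let $\nu\to0$ at fixed

$$\Xi=\frac{\lambda_c}{\lambda_{ab}}\,\frac CA .$$

Dominated convergence in (3.9) gives a scaling law:

$$\frac{\mathcal M_l}{\mathcal M_l^{\rm slab}}\to S_l(\Xi)=\int_0^12y\,F_l\!\left(\frac y{\sqrt{y^2+\Xi^2(1-y^2)}}\right)dy .\tag{3.11}$$

As $k\to0$ the terms containing $ke^{-kt}$ contribute $O(k)$ to (3.8), and $\zeta$ reduces to $e^{-t}e^{i\varphi}\cos\varphi$. Then $F_l\to c_l/2$, so that

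$$S_l(\infty)=\frac{c_l}2,\qquad S_4(\infty)=\frac4{35\pi}.\tag{3.12}$$

The crossover is as follows.

| $\Xi$ | 0 | 1/4 | 1/2 | 1 | 2 | 4 | 8 | 16 | $\infty$ |
|---|---|---|---|---|---|---|---|---|---|
| $S_4$ | 1 | 0.92 | 0.82 | 0.65 | 0.44 | 0.27 | 0.15 | 0.087 | 0.036 |

All the entries of Table I have $\Xi\lesssim1$, where the fall of $S_4$ is largely offset by $(1-D)^{-3}$. This accounts for their slow variation, which cannot be extrapolated. For $\lambda_c/\lambda_{ab}=100$ and $A/C=10$, Eq. (3.9) gives $\mathcal M_4\approx0.009$. The angular dependence changes as well: $\mathcal M_8/\mathcal M_4$ goes from $2/33$ in the slab to $2/33^2$ at large $\Xi$. Node spectroscopy on such samples has to include the form factors.

The mechanism is simple. On a sloping surface the meridional current must cross the layers, and it spreads over the larger depth $\lambda/k$. Its in-plane velocity is then small. At large $\Xi$ only the azimuthal current produces backflow. That current takes every direction as one goes round the sample, so its fourfold signal mostly cancels.

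### C. Disks with sharp edges

At a distance $r$ from either edge of a disk, the meridional component of $\mathbf h$ on both adjoining faces behaves as $K(\varphi)\,r^{-1/3}$. Up to a sign, $K=HK_\parallel\cos\varphi$ for a field along $x$, and $K=HK_z$ for a field along $z$. The constants $K_\parallel,K_z\ge0$ are fixed by (2.6). The integrand of (3.5) is cubic in $\mathbf h$, so the surface integral diverges logarithmically.

In Appendix B we prove that $K_\parallel$ and $K_z$ are nonzero. We also prove (3.3), with $(\epsilon,\gamma,\sigma)=(\lambda^{2/3},\lambda^{1/3},\lambda^{-1/3})$. There $\hat{\mathbf w}$ is the sum of the layers (2.7) of the three faces, each cut off for $r\lesssim\lambda$.

Assume $H\le c\lambda^{1/3}$, so that the edge field stays below $H_0$ and (2.5) applies to $\hat{\mathbf w}_{\mathbf H}$. The right side of (3.4) is then $O(\lambda H^2)$. Near an edge the two layers overlap, and the cross terms are bounded by

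$$H^2\int_0^\infty\!\!\int_0^\infty r_1^{-2/3}r_2^{-1/3}e^{-c(r_1+r_2)/\lambda}\,dr_1dr_2=O(\lambda H^2).$$

On each face, $\mathbf u=-Kr^{-1/3}e^{-t}\mathbf e_\varphi+O(He^{-ct})$. The remainder contributes terms of order $r^{-2/3}$ to the integrand, which are integrable. The leading term contributes $\ln(1/\lambda)+O(1)$ from the integral over $r$, and $1/3$ from the integral over $t$. Summing over two edges with two faces each, the logarithmic part of the moment is the gradient in $\mathbf H$ of

$$\mathcal U=\frac43\,\lambda\ln\frac1\lambda\;A\int_0^{2\pi}U\big(K(\varphi)\,\mathbf e_\varphi\big)\,d\varphi .\tag{3.13}$$

Inserting the Fourier series of Sec. III B, we obtain for in-plane and axial fields respectively

$$\boxed{\begin{aligned}M_\perp&=\frac{\pi^2}8\,AK_\parallel^3H^2\,\lambda\ln\frac1\lambda\sum_{l=4,8,\dots}l\,c_l^2\sin l\psi+O(\lambda H^2),\\ \Delta M_z&=\pi AK_z^3H^2\,\lambda\ln\frac1\lambda+O(\lambda H^2).\end{aligned}}\tag{3.14}$$

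Neither coefficient depends on $\delta$, because the singular current runs along the edge and so lies in the planes. In particular, the nonlinear moment of a sharp-edged disk is not asymptotically proportional to $\lambda$.

For orientation we add an estimate that we have not proved. Matching a thin disk to the planar potential flow around a plate of thickness $2C$ suggests

$$K_\parallel^3\approx\frac{4C}{3\pi},\qquad K_z^3\approx\frac{4A^{3/2}}{3\pi^{5/2}C^{1/2}}.$$

For an in-plane field the logarithmic term is then about $0.06\,(C/A)\ln(C/\lambda)$ of the slab signal. This is under 2% for the disk of Ref. [4]. For an axial field the term exceeds $\lambda\mathcal SH^2$ by a factor of order $\sqrt{A/C}\,\ln(C/\lambda)$, so the edges cannot be ignored in that geometry.

## IV. CONCLUSIONS

The leading nonlinear moment of a finite superconductor can be found without solving the nonlinear equations. Equation (3.5) gives it for any smooth sample, including orthorhombic crystals and arbitrary node patterns. Equation (3.9) extends the spheroid amplitudes of Ref. [6] to every aspect ratio, anisotropy and harmonic. To see the full slab signal one needs $C/A\ll\lambda_{ab}/\lambda_c$, which is a strong requirement in the most anisotropic materials.

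The results have three limitations.

- They are asymptotic in $\lambda$ at fixed shape and anisotropy. The error constants are not uniform in $\delta$ or $A/C$, and $\lambda_c$ must also be small compared with the sample.
- For the sharp disk we have not determined the term of order $\lambda$ that accompanies the logarithm.
- Like Ref. [6], we use local electrodynamics in a vortex-free state. Nonlocal effects and surface bound states [16] are not included.

## APPENDIX A: THE SURFACE LAYER

Both Appendices concern the linear solution $(\mathbf a,\mathbf B,\mathbf w)$ in a unit applied field $\mathbf e$.

**An energy identity.** Give pairs of fields the norm

$$\|(\mathbf a,\mathbf B)\|^2=\lambda^{-2}\int_\Omega\mathbf a\cdot L^{-1}\mathbf a+\int_{\mathbb R^3}|\mathbf B|^2 .$$

Choose any $\mathbf a_1\in\frac12\mathbf e\times\mathbf r+X$, and put $\mathbf B_1=\nabla\times\mathbf a_1$. Choose any $\mathbf B_2\in\mathbf e+L^2$ whose curl is square integrable and vanishes outside $\Omega$, and put $\mathbf a_2=-\lambda^2L\,\nabla\times\mathbf B_2$. Integration by parts gives

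$$\int_{\mathbb R^3}(\mathbf B-\mathbf B_1)\cdot(\mathbf B-\mathbf B_2)=-\lambda^{-2}\int_\Omega(\mathbf a-\mathbf a_1)\cdot L^{-1}(\mathbf a-\mathbf a_2).$$

The errors of the two trial pairs are therefore orthogonal [13], and

$$\|(\mathbf a-\mathbf a_1,\mathbf B-\mathbf B_1)\|\le\|(\mathbf a_1-\mathbf a_2,\mathbf B_1-\mathbf B_2)\|.\tag{A1}$$

**The layer.** Let $s=\lambda t$ be the depth, and extend $\mathbf n$, $\mathbf h$ and $\Gamma$ as constants along the normals. Define

$$\hat{\mathbf a}=\lambda L^{1/2}\mathbf u,\qquad\hat{\mathbf B}=-\mathbf n\times e^{-t\Gamma}(\mathbf n\times\mathbf h),\qquad\hat{\mathbf j}=\lambda^{-1}\Gamma e^{-t\Gamma}(\mathbf n\times\mathbf h).$$

Then $\hat{\mathbf a}=-\lambda^2L\hat{\mathbf j}$ and $\mathbf n\cdot\hat{\mathbf j}=0$, and $\hat{\mathbf B}=\mathbf h$ on the surface. Using $PLP\,\Gamma^2=1$, one finds

$$-\mathbf n\times\partial_s\hat{\mathbf a}=\hat{\mathbf B},\qquad-\mathbf n\times\partial_s\hat{\mathbf B}=\hat{\mathbf j}.$$

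These are the half-space equations, which verifies (2.7).

Now multiply the layer fields by a fixed smooth cutoff in $s$. The remaining terms of the three-dimensional equations contain no normal derivative of the exponential. Hence

$$|\nabla\times\hat{\mathbf a}-\hat{\mathbf B}|+\lambda|\nabla\times\hat{\mathbf B}-\hat{\mathbf j}|+|\nabla\cdot L^{-1}\hat{\mathbf a}|\lesssim\lambda\,(|\mathbf h|+|\nabla\mathbf h|)\,e^{-ct}.\tag{A2}$$

**Trial fields.** The field equal to $\nabla\Phi$ outside and zero inside is divergence free. Since $\Omega$ is simply connected, it has a vector potential $\mathbf a_0$ that vanishes in $\Omega$. Let $\mathbf q$ be a compactly supported extension of the surface value of $\hat{\mathbf a}/\lambda$, with bounded gradient. We take

$$(\mathbf a_1,\mathbf B_2)=(\hat{\mathbf a},\hat{\mathbf B})\ \text{ inside},\qquad(\mathbf a_1,\mathbf B_2)=(\mathbf a_0+\lambda\mathbf q,\nabla\Phi)\ \text{ outside}.$$

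The tangential components are continuous, so these fields are admissible. In the right side of (A1), the exterior contributes $\lambda\nabla\times\mathbf q$, of norm $O(\lambda)$. By (A2) the interior contributes $O(\lambda^{3/2})$. With $\epsilon=\lambda$, therefore,

$$\|\mathbf w-\hat{\mathbf w}\|_2+\|\nabla\times(\mathbf a-\hat{\mathbf a})\|_2\lesssim\epsilon.\tag{A3}$$

**Higher integrability.** On a bounded domain that is smooth or convex, a field $\mathbf f$ with zero normal component obeys [17]

$$\|\mathbf f\|_{H^1}\lesssim\|\mathbf f\|_2+\|\nabla\times\mathbf f\|_2+\|\nabla\cdot\mathbf f\|_2 .$$

Apply this to $\mathbf f=L^{-1/2}(\mathbf a-\hat{\mathbf a})$ in the coordinates $L^{1/2}\mathbf r$. Its normal component is proportional to $\mathbf n\cdot L^{-1}(\mathbf a-\hat{\mathbf a})=0$. Its divergence is $-\nabla\cdot L^{-1}\hat{\mathbf a}$, which is bounded by (A2), and its curl is bounded by (A3). Thus

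$$\|\mathbf w-\hat{\mathbf w}\|_{H^1}\lesssim\epsilon/\lambda.\tag{A4}$$

The inequality $\|\mathbf f\|_4^4\lesssim\|\mathbf f\|_2\|\mathbf f\|_{H^1}^3$ now gives $\|\mathbf w-\hat{\mathbf w}\|_4^4\lesssim\lambda$. Directly from (2.7), $\|\hat{\mathbf w}\|_4^4\lesssim\lambda$ and $\|\hat{\mathbf w}\|_\infty\lesssim1$. This proves (3.3) for smooth samples.

## APPENDIX B: THE EDGES OF A DISK

By linearity and symmetry it suffices to take $\mathbf e$ along $x$ or $z$. Then $\Phi$ is a single azimuthal harmonic and solves a planar Neumann problem with corners of angle $3\pi/2$. In polar coordinates $(r,\vartheta)$ at a corner, the standard expansion [18] is

$$\Phi=\Phi_E(\varphi)-\tfrac32K(\varphi)\,r^{2/3}\cos\tfrac{2\vartheta}3+O(r^{4/3}),\tag{B1}$$

and it may be differentiated twice.

**The amplitudes do not vanish.** Suppose $K=0$. Put $G=\partial_z\Phi$ if $\mathbf e=\hat{\mathbf x}$, and $G=\partial_x\Phi$ if $\mathbf e=\hat{\mathbf z}$. The function $G$ is harmonic outside the disk and decays as the inverse cube of the distance. On every face either $G=0$ or $\partial_nG=0$.

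By (B1), $G$ is bounded and $\nabla G=O(r^{-2/3})$. Green's identity therefore has no contribution from the edges, and it gives $G\equiv0$. So $\nabla\Phi$ is constant along the lines in the direction of differentiation that miss the disk, and equals $\mathbf e$ on them. By analyticity $\nabla\Phi\equiv\mathbf e$, which violates the Neumann condition.

**Trial fields.** Let $\chi(r/\lambda)$ be a smooth cutoff, equal to 0 for $r\le\lambda$ and 1 for $r\ge2\lambda$. On each face we build the layer of Appendix A from $\chi\mathbf h$, with a depth cutoff below $\min(A/4,C)$, and we add the three layers.

Because the edges are right angles, each layer vanishes on the other faces. Hence $\mathbf n\cdot L^{-1}\hat{\mathbf a}=0$ and $\hat{\mathbf B}=\chi\mathbf h$ on the whole surface. By (B1), $|\chi\mathbf h|\lesssim r^{-1/3}$ and $|\nabla(\chi\mathbf h)|\lesssim r^{-4/3}$. It follows that $\|\hat{\mathbf w}\|_\infty\lesssim\lambda^{-1/3}$ and $\|\hat{\mathbf w}\|_4^4\lesssim\lambda^{2/3}$.

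There are three contributions to the square of the right side of (A1).

(i) The residual (A2) contributes $\lesssim\lambda^3\int_\lambda^1r^{-8/3}dr\lesssim\lambda^{4/3}$.

(ii) We extend $\hat{\mathbf a}/\lambda$ along the outward normals, cutting it off at a distance comparable to $r$. The resulting $\mathbf q$ vanishes for $r<\lambda$ and obeys $|\nabla\mathbf q|\lesssim r^{-4/3}$. It contributes $\lesssim\lambda^2\int_\lambda^1r^{-8/3}\,r\,dr\lesssim\lambda^{4/3}$.

(iii) Outside we take $\mathbf B_2=\nabla[\chi\Phi+(1-\chi)\Phi_E]$. It differs from $\nabla\Phi$ by $O(r^{-1/3})$, and only for $r<2\lambda$. Inside we take $\mathbf B_2=\hat{\mathbf B}+\mathbf Z$. Here $\mathbf Z$ is a Lipschitz extension of $(\Phi-\Phi_E)\nabla\chi+(1-\chi)\nabla\Phi_E$, supported in $r<3\lambda$, with $|\mathbf Z|+\lambda|\nabla\mathbf Z|\lesssim\lambda^{-1/3}$. This makes $\mathbf B_2$ continuous across the surface. Both changes contribute $O(\lambda^{4/3})$.

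Thus (A3) holds with $\epsilon=\lambda^{2/3}$. So does (A4), because the disk is convex.

**The $L^4$ bound away from the axis.** Let $\mathbf f=\mathbf w-\hat{\mathbf w}$. It remains to show that $\|\mathbf f\|_4^4\lesssim\lambda^{2/3}$. The cylindrical components of $\mathbf f$ are single azimuthal harmonics. In the region $\rho>A/4$ we can therefore use the planar inequality

$$\int|\mathbf f|^4\lesssim\|\mathbf f\|_2^2\,\|\mathbf f\|_{H^1}^2\lesssim\lambda^{4/3}\lambda^{-2/3}=\lambda^{2/3}.$$

**The $L^4$ bound near the axis.** Here we use the translation invariance of the flat faces. Consider cylinders $\rho<A'$, $|z-C|<C'$, with $A/2<A'<3A/4$ and $C<C'<2C$. In the upper half $\mathbf B=\nabla\Psi$, and we extend $\Psi$ to the lower half by even reflection.

For a compactly supported $\mathbf b$ whose curl vanishes outside $\Omega$, the London equation gives

$$\int\mathbf B\cdot\mathbf b+\lambda^2\int_\Omega L\mathbf j\cdot\nabla\times\mathbf b=0 .$$

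Let $\eta$ be a cutoff in the cylinder, even about $z=C$, and take $\mathbf b=\eta^2\mathbf B+\Psi\nabla\eta^2$. Its curl is $\eta^2\mathbf j+\nabla\eta^2\times(\mathbf B-\nabla\Psi)$, which vanishes outside $\Omega$. Young's inequality gives

$$\int\eta^2|\mathbf B|^2+\int_\Omega\eta^2|\mathbf w|^2\lesssim\int_{\mathrm{supp}\,\eta}\left(\Psi^2+\lambda^2|\mathbf B|^2+\lambda^2|\nabla\Psi|^2\right).\tag{B2}$$

The same inequality holds for horizontal derivatives of order $p\ge1$, justified by difference quotients. Its right side is then bounded by the left side at order $p-1$, on a slightly larger cylinder. Indeed, a horizontal derivative of $\Psi$ is a component of $\mathbf B$. Also, $\lambda\nabla\mathbf B$ is bounded locally in $L^2$ by $\mathbf w$ and $\mathbf B$, since $\nabla\cdot\mathbf B=0$ and $|\lambda\nabla\times\mathbf B|\lesssim|\mathbf w|$.

At order zero the left side is $O(1)$, by (A1). The first and second horizontal derivatives of $\mathbf w$ are therefore $O(1)$ in $L^2$ on these cylinders. The same is true of $\hat{\mathbf w}$, by its definition.

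Put $\mathbf g=\eta\mathbf f$. We use the planar inequality at each $z$, then $\sup_z\int|\mathbf g|^2dx\,dy\le2\|\mathbf g\|_2\|\partial_z\mathbf g\|_2$, and finally an integration by parts:

$$\|\mathbf g\|_4^4\lesssim\|\mathbf g\|_2\|\partial_z\mathbf g\|_2\|\nabla_\parallel\mathbf g\|_2^2\le\|\mathbf g\|_2^2\,\|\partial_z\mathbf g\|_2\,\|\nabla_\parallel^2\mathbf g\|_2\lesssim\lambda^{4/3}\lambda^{-1/3}=\lambda .$$

The bottom face is treated in the same way, and the two cylinders cover $\rho<A/2$. This proves (3.3) for the disk.

## REFERENCES

1. S. K. Yip and J. A. Sauls, Phys. Rev. Lett. **69**, 2264 (1992).
2. D. Xu, S. K. Yip and J. A. Sauls, Phys. Rev. B **51**, 16233 (1995).
3. B. P. Stojković and O. T. Valls, Phys. Rev. B **51**, 6049 (1995).
4. A. Bhattacharya *et al.*, Phys. Rev. Lett. **82**, 3132 (1999); cond-mat/9812234.
5. J. A. Wilcox *et al.*, Nat. Commun. **13**, 1201 (2022).
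6. I. Žutić and O. T. Valls, Phys. Rev. B **54**, 15500 (1996); cond-mat/9606102.
7. I. Žutić and O. T. Valls, J. Comput. Phys. **136**, 337 (1997); cond-mat/9704240. See also cond-mat/9712210.
8. I. Žutić and O. T. Valls, Phys. Rev. B **56**, 11279 (1997); cond-mat/9706095.
9. M. J. Grant and A. Carrington, arXiv:2610.36133.
10. R. Prozorov, arXiv:2612.32674.
11. T. Dahm and D. J. Scalapino, J. Appl. Phys. **81**, 2002 (1997); D. Stroud and P. M. Hui, Phys. Rev. B **37**, 8719 (1988).
12. E. H. Brandt and G. P. Mikitik, Phys. Rev. Lett. **85**, 4164 (2000).
13. W. Prager and J. L. Synge, Quart. Appl. Math. **5**, 241 (1947).
14. T. Xiang and J. M. Wheatley, Phys. Rev. Lett. **77**, 4632 (1996).
15. L. D. Landau and E. M. Lifshitz, *Electrodynamics of Continuous Media* (Pergamon, Oxford, 1960).
16. M.-R. Li, P. J. Hirschfeld and P. Wölfle, Phys. Rev. Lett. **81**, 5640 (1998); A. Zare, T. Dahm and N. Schopohl, arXiv:1003.2527.
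17. C. Amrouche, C. Bernardi, M. Dauge and V. Girault, Math. Methods Appl. Sci. **21**, 823 (1998), Theorems 2.9 and 2.17.
18. V. A. Kondrat'ev, Trans. Moscow Math. Soc. **16**, 227 (1967); P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (Pitman, Boston, 1985).
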